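# A short proof of generic vanishing and equidistribution on commutative algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forey, Fresán and Kowalski proved a stratified generic vanishing theorem for perverse sheaves on a connected commutative algebraic group over a finite field. They deduced the equidistribution of arithmetic Fourier transforms. We give a short proof of both theorems that treats all groups at once. It does not use the structure theory of algebraic groups, earlier cases of generic vanishing, alterations, characteristic cycles or quantitative sheaf theory.

## 1. Introduction

### 1.1. Statements

Let $k=\mathbb F_q$ have characteristic $p$, and let $k_n$ be its extension of degree $n$. Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Let $G$ be a connected commutative algebraic group of dimension $d$ over $k$, written additively. Then $|G(k_n)|\asymp q^{nd}$.

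Let $\widehat G(k_n)$ be the character group of $G(k_n)$. A character $\chi\in\widehat G(k_n)$ defines a rank one local system $\mathcal L_\chi$ on $G_{k_n}$. For $A\in D^b_c(G,\overline{\mathbb Q}_\ell)$ with trace function $t_A$, put
$$A_\chi=A\otimes\mathcal L_\chi,\qquad S(A,\chi)=\sum_{x\in G(k_n)}\chi(x)\,t_A(x;k_n).$$
Cohomology is always geometric, and we omit the space when it is $G$. We write $H^i_?$ for either $H^i$ or $H^i_c$, and $h^i_?$ for its dimension.

A property of characters holds **generically** if it fails for only $O(q^{n(d-1)})$ elements of $\widehat G(k_n)$. Implied constants never depend on $n$ or $\chi$. Finitely many generic properties hold together generically.

**Theorem A (vanishing).** *Let $M$ be a perverse sheaf on $G$.*

1. *For every $i\in\mathbb Z$,*
$$\sum_{\chi\in\widehat G(k_n)}\big(h^i_c(M_\chi)+h^i(M_\chi)\big)\ll_M q^{n(d-|i|)}.$$
2. *There is an integer $r\ge0$ such that, generically, $H^i_c(M_\chi)=H^i(M_\chi)=0$ for $i\neq0$, and the forget-supports map $H^0_c(M_\chi)\to H^0(M_\chi)$ is an isomorphism of $r$-dimensional spaces.*

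In §5 we construct the arithmetic tannakian group $\mathbf G\subset\mathrm{GL}_r$ of $M$. It is reductive if $M$ is semisimple. Each representation $\rho$ of $\mathbf G$ corresponds to a perverse sheaf $\rho(M)$, and the standard representation corresponds to $M$.

Let $\mu$ be a probability measure on a space. Points $z_\chi$ of that space are **$\mu$-equidistributed on average** if, for every bounded continuous $f$,
$$\lim_{N\to\infty}\frac1N\sum_{n\le N}\frac1{|G(k_n)|}\sum_{\chi\in\widehat G(k_n)}f(z_\chi)=\int f\,d\mu .$$

**Theorem B (equidistribution).** *Let $M$ be a semisimple perverse sheaf on $G$, pure of weight $0$. Let $K$ be a maximal compact subgroup of $\mathbf G(\mathbb C)$, and choose a basis so that $K\subset\mathrm U_r(\mathbb C)$.*

1. *There are conjugacy classes $\theta_\chi$ of $K$ such that, for each $\rho$, generically $\operatorname{Tr}\rho(\theta_\chi)=S(\rho(M),\chi)$. Any two such families agree generically. Generically, $\theta_\chi$ has the same characteristic polynomial as the Frobenius of $k_n$ on $H^0_c(M_\chi)$.*
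2. *The classes $\theta_\chi$ are equidistributed on average for the image of the Haar probability measure of $K$.*
3. *The sums $S(M,\chi)$ are equidistributed on average for the image of this measure under the trace.*
4. *Let $A$ be a semiperverse complex, mixed of weights $\le0$. Take for $M$ the direct sum of the Jordan–Hölder factors of weight $0$ of ${}^pH^0A$. Then (3) also holds for the sums $S(A,\chi)$.*

Theorem A contains Theorem 1 of [FFK] and its versions for general $G$, namely Theorems 2.1 and 2.3(1)–(3). Theorem B contains Theorem 2 of [FFK] and its general forms, Theorems 4.4, 4.8 and 4.11. For tori, abelian varieties and unipotent groups, [FFK, Theorem 2.3(4),(5)] also describes the shape of the exceptional sets. We neither use nor reprove that supplement.

### 1.2. Previous proofs

Generic vanishing was first proved for one type of group at a time:

- for unipotent groups, by Katz–Laumon [KL] and Saibi [Sa];
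- for tori, by Gabber–Loeser [GL];
- for abelian and semiabelian varieties, by Krämer–Weissauer [KW], Weissauer [W] and Krämer [Kr].

Equidistribution is due to Deligne [D1] for $\mathbb G_a$ and to Katz [K2] for $\mathbb G_m$.

The general theorems are due to Forey, Fresán and Kowalski [FFK]. They split $G$ up to isogeny into three factors and prove a vanishing theorem for each, with relative or quantitative control. This uses the Fourier transform, the Gabber–Loeser theory with de Jong's alterations, Weissauer's classification theorem, and Orgogozo's uniform constructibility theorem. Sawin's quantitative sheaf theory [QST] is needed to combine the three cases, and again to prove equidistribution.

Three papers from 2026 are relevant.

- Zurbuchen [Z] shows, for all $G$, that generic characters define fibre functors. This gives equidistribution of conjugacy classes. His proof uses the structure theorem, relative vanishing theorems and a classification of negligible sheaves.
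- Bah and Shuddhodan [BS] treat $\mathbb G_m^d$ without alterations and with uniform constants. They use nearby cycles and [QST].
- Roy Choudhury and Shuddhodan [RS] prove $h^i([m]^*P)\ll m^{2(g-|i|)}$ for a perverse sheaf $P$ on an abelian variety of dimension $g$, with $m$ prime to $p$, and deduce generic vanishing. They reduce to Euler characteristics by a Lefschetz recursion adapted from Katz [K1], and then use Saito's characteristic cycles. Their estimate concerns polarized étale self-maps of smooth projective varieties.

### 1.3. What is new

The contribution is the proof, which has three new steps.

1. **One estimate covers every group.** We bound the Euler characteristic of the pullback of $M$ by the Lang isogeny on any fixed subvariety of $G$ (Proposition 2.3). This comes down to counting degrees in the equations of the graph of Frobenius. No analysis of ramification at infinity is needed. The Lefschetz recursion of [K1] and [RS] then gives Theorem A(1).
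2. **The forget-supports isomorphism follows formally.** In [GL, Kr, FFK] it is proved geometrically and then used to construct the tannakian category. We construct the category first, from A(1), and deduce the isomorphism (§4).
3. **Equidistribution needs no uniform Betti bounds.** Plancherel's formula controls the exceptional characters. Finite presentation of the representation ring provides the conjugacy classes (§5).

The quotient by negligible objects comes from [GL]. The adjunction in §4 is the one in Boyarchenko and Drinfeld's duality formalism [BD]. The construction of duals from a top exterior power is classical; compare [DM, Proposition 1.20]. Evaluating Weyl sums at the origin follows [K2] and [FFK].

### 1.4. Results used

All functors are derived. We use the six operations, the trace formula, basic facts on perverse sheaves and reductive groups, and the following published results. Write $\operatorname{eu}(Y,A)=\sum_i(-1)^ih^i_c(Y,A)$, and $\operatorname{eu}(Y)$ when $A=\overline{\mathbb Q}_\ell$.

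**(I) Artin vanishing** [BBD, 4.1.1–4.1.3]. If $P$ is perverse on an affine variety $U$, then $H^i_c(U,P)=0$ for $i<0$. If $u$ is an affine immersion, then $u_!$ and $u_*$ preserve perversity.

**(II) Laumon** [L]. Euler characteristics with and without compact support are equal.

**(III) Deligne's formula** [I, §2], [DL, 3.3]. Let $Y'\to Y$ be a torsor under a finite group $\Gamma$, over an algebraically closed field of characteristic $p$. The virtual character
$$\tau(g)=\sum_i(-1)^i\operatorname{Tr}\big(g\mid H^i_c(Y',\overline{\mathbb Q}_\ell)\big)$$
takes integer values. Suppose that a lisse sheaf $\mathcal F$ on $Y$ has a reduction modulo $\ell$ given by a $\Gamma$-module with Brauer character $\beta$. Then
$$\operatorname{eu}(Y,\mathcal F)=\frac1{|\Gamma|}\sum_{g\text{ of order prime to }\ell}\tau(g)\beta(g).$$
Both sides are additive over stratifications, so $Y$ need not be smooth.

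**(IV) Adolphson–Sperber** [AS]. Let $f\in\overline{\mathbb F}_p[x_1,\dots,x_m]$ be any polynomial, and $\mathcal L_{\psi(f)}$ its Artin–Schreier sheaf for a nontrivial additive character $\psi$. Up to sign, $\operatorname{eu}(\mathbb G_m^m,\mathcal L_{\psi(f)})$ is the degree of the $L$-function of the corresponding exponential sums. Its absolute value is at most $m!$ times the volume of the convex hull of $0$ and the exponents of $f$. In particular,
$$|\operatorname{eu}(\mathbb G_m^m,\mathcal L_{\psi(f)})|\le m!\prod_i\deg_{x_i}f .$$

**(V) Quotients of t-structures** [GL, 3.6.1]. Let $\mathcal D$ be a triangulated category with a bounded t-structure, and $\mathcal S$ a Serre subcategory of its heart $\mathcal P$. The quotient of $\mathcal D$ by the objects whose cohomology lies in $\mathcal S$ inherits a t-structure, with heart $\mathcal P/\mathcal S$.

The last two results are needed only for Theorem B.

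**(VI) Weights** [D1], [BBD, 5.1.14, 5.3.1, 5.4.1]. The operations $f_!$, $f^*$ and $\otimes$ preserve weights $\le0$, and $f_*$ preserves weights $\ge0$. If $A$ has weights $\le0$, every subquotient of ${}^pH^iA$ has weights $\le i$.

**(VII) Deligne's tannakian criterion** [D2, 7.1, 6.20]. Consider a rigid abelian symmetric tensor category with $\operatorname{End}(\mathbf 1)=\mathbb C$ and a tensor generator. Suppose each object has a vanishing exterior power. Then it is the category of representations of a linear algebraic group, and the generator is a faithful representation.

## 2. Euler characteristics along the graph of Frobenius

In this section, varieties are over an algebraically closed field $\Omega\supset k$.

**Lemma 2.1.** *Let $c,D\ge1$. Let $Z\subset\mathbb A^s\times\mathbb A^m$ be defined by $h$ polynomials, of degree $\le D$ in each of the first $s$ variables and $\le c$ in each of the others. Then $|\operatorname{eu}(Z)|\ll_{s,m,h,c}D^s$.*

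*Proof.* Such $Z$ are the fibres of a family over $\mathbb F_p$. The Euler characteristic of the fibre is a constructible function, so we may assume $\Omega=\overline{\mathbb F}_p$.

Let $f_1,\dots,f_h$ be the equations, and put $f=\sum v_jf_j$ with new variables $v_j$. Pushing forward along the $v_j$ gives
$$\operatorname{eu}(Z)=\operatorname{eu}(\mathbb A^{s+m+h},\mathcal L_{\psi(f)}).$$
Partition this affine space into its coordinate tori and apply (IV) to each. ∎

**Lemma 2.2.** *Let $A\in D^b_c(X,\overline{\mathbb Q}_\ell)$. There are finitely many morphisms $W_j\to X$ from affine varieties, and a constant $c$, such that every morphism $\gamma\colon Y\to X$ satisfies*
$$|\operatorname{eu}(Y,\gamma^*A)|\le c\sum_j|\operatorname{eu}(Y\times_XW_j)|.$$

*Proof.* By additivity over strata and cohomology sheaves, we may assume that $X$ is smooth, connected and affine, and that $A$ is a lisse sheaf. Choose a Galois cover $X'\to X$, with group $\Gamma$, that trivializes a reduction of $A$ modulo $\ell$. Apply (III) to $Y'=Y\times_XX'$. The function $\beta$ does not depend on $\gamma$, so it suffices to bound the values of $\tau$.

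For a cyclic subgroup $C\subset\Gamma$, taking invariants in cohomology gives
$$\sum_{g\in C}\tau(g)=|C|\cdot\operatorname{eu}\big(Y\times_X(X'/C)\big).$$
Since $\tau$ is a virtual character with rational values, it takes the same value on all generators of $C$. By induction on the order of $g$, each $\tau(g)$ is therefore a linear combination of the numbers $\operatorname{eu}(Y\times_X(X'/C))$. The coefficients depend only on $\Gamma$. Take the varieties $X'/C$ as the $W_j$. ∎

Let $F\colon G\to G$ be the $q$-Frobenius endomorphism, and let $L_n(x)=F^n(x)-x$ be the Lang isogeny. We keep this notation after base change from $k$ to $\Omega$.

**Proposition 2.3.** *Let $M\in D^b_c(G,\overline{\mathbb Q}_\ell)$, and let $Y\subset G_\Omega$ be a locally closed subvariety of dimension $\le s$. Then*
$$|\operatorname{eu}(Y,L_n^*M)|\ll_{Y,M}q^{ns}.$$

*Proof.* Put $Q=q^n$. By additivity, we may assume that $Y$ is affine and lies in $U_\Omega$, where $U\subset G$ is an affine open subset defined over $k$. Then $L_n|_Y$ is the composite
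$$Y\xrightarrow{\ \gamma_n\ }X=Y\times U_\Omega\xrightarrow{\ \partial\ }G_\Omega,\qquad \gamma_n(y)=(y,F^ny),\quad\partial(y,u)=u-y.$$
Only $\gamma_n$ depends on $n$. By Lemma 2.2 applied to $\partial^*M$, it suffices to prove $|\operatorname{eu}(Z_n)|\ll Q^s$, where $Z_n=Y\times_{\gamma_n,X}W$ and $W$ is a fixed affine variety over $X$.

Choose finitely many generators $x_a$ of the $k$-algebra $\mathcal O(U)$. Let $y_a$ and $u_a$ be their pullbacks through the first and second projections of $X$. Then $Z_n$ is the closed subscheme of $W$ defined by the equations $u_a=y_a^Q$.

By Noether normalization, there are $t_1,\dots,t_s\in\mathcal O(Y)$ such that $\mathcal O(Y)$ is generated as an $\Omega[t]$-module by finitely many elements $b_1=1,b_2,\dots$. Write
$$y_ab_j=\sum_lP_{ajl}(t)\,b_l,$$
and let $c$ bound the degrees of the polynomials $P_{ajl}$. Multiplying $b_1$ by $y_a$ a total of $Q$ times gives
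$$y_a^Q=\sum_lR_{al}(t)\,b_l,\qquad \deg R_{al}\le cQ .$$

Fix a closed embedding $W\subset\mathbb A^s\times\mathbb A^m$ whose first $s$ coordinates are the $t_i$ and whose other coordinates include all the $b_l$ and $u_a$. Then $Z_n$ is defined by the fixed equations of $W$ together with
$$u_a=\sum_lR_{al}(t)\,b_l .$$
The number of equations is independent of $n$. Their degrees are $O(Q)$ in the first $s$ variables and $O(1)$ in the others. Lemma 2.1 concludes the proof. ∎

## 3. Proof of Theorem A(1)

Let $u\colon X\to\mathbb P^\nu$ be an affine immersion over an algebraically closed field. Let $\Omega'$ be an algebraic closure of the function field of the dual projective space. Let $H\subset\mathbb P^\nu_{\Omega'}$ be the generic hyperplane, and put $X'=X_{\Omega'}\cap H$. For a complex $P$ on $X$, put $P'=P|_{X'}[-1]$. The following is a form of the weak Lefschetz theorem.

**Lemma 3.1.** *If $P$ is perverse, then so is $P'$, and for $i\ge1$,*
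$$h^{-i}_?(X,P)\le h^{-i+1}_?(X',P'),\qquad h^{i}_?(X,P)\le h^{i-1}_?(X',P').$$

*Proof.* The universal hyperplane is smooth over $\mathbb P^\nu$, and $H$ is its geometric generic fibre over the dual space. Hence $P\mapsto P'$ preserves perversity and commutes with Verdier duality up to a Tate twist. It commutes with $u_!$ and, by smooth base change, with $u_*$.

Let $A$ be $u_!P$ or $u_*P$. By (I), $A$ is perverse and $H^{-i}_c(\mathbb P^\nu\setminus H,A)=0$. Therefore the restriction map
$$H^{-i}(\mathbb P^\nu,A)\longrightarrow H^{-i}(H,A)=H^{-i+1}(H,A')$$
is injective. This proves the first inequality for both kinds of support. Applying it to the Verdier dual of $P$ gives the second. ∎

The group $G$ is quasi-projective. Blow up the boundary in a projective closure. Then $G$ is the complement of a Cartier divisor in a projective variety, so it has an affine immersion into some $\mathbb P^\nu$.

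Put $Y_0=G_{\bar k}$ and $Y_{j+1}=Y_j'$. Each $Y_j\to\mathbb P^\nu$ is an affine immersion. We have $\dim Y_j\le d-j$, and $Y_j=\emptyset$ for $j>d$. These varieties do not depend on $n$.

Since $L_n$ is étale, $L_n^*M$ is perverse. Fix a kind of support, and put
$$P_j=(L_n^*M)|_{Y_j}[-j],\qquad a_j=h^0_?(Y_j,P_j).$$
Iterating Lemma 3.1 gives $h^i_?(Y_j,P_j)\le a_{j+|i|}$ for all $i$. With (II), this yields
$$a_j\le|\operatorname{eu}(Y_j,P_j)|+2\sum_{i\ge1}a_{j+i}.$$
Proposition 2.3 and descending induction on $j$ give $a_j\ll q^{n(d-j)}$. Hence
$$h^i_?(G,L_n^*M)\le a_{|i|}\ll q^{n(d-|i|)}.$$

Finally, $L_n$ is a Galois cover with group $G(k_n)$, and $L_{n*}\overline{\mathbb Q}_\ell=\bigoplus_\chi\mathcal L_\chi$ by the definition of the $\mathcal L_\chi$. The projection formula gives
$$h^i_?(G,L_n^*M)=\sum_{\chi\in\widehat G(k_n)}h^i_?(M_\chi).$$
This proves Theorem A(1). ∎

## 4. Convolution and the proof of Theorem A(2)

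### 4.1. Formal properties of convolution

Let $\mathcal D=D^b_c(G,\overline{\mathbb Q}_\ell)$. Let $\sigma\colon G\times G\to G$ be the sum, $\iota$ the inversion, and $\mathrm D$ Verdier duality. Put
$$A*B=\sigma_!(A\boxtimes B),\qquad A*_*B=\sigma_*(A\boxtimes B),\qquad B^\vee=\iota^*\mathrm DB.$$
Both products have as unit the skyscraper sheaf $\delta$ at $0$. For $\chi\in\widehat G(k_n)$, let $\omega_\chi(A)=H^*_c(A_\chi)$. It is a graded vector space on which the Frobenius of $k_n$ acts. We need four formal facts.

**(F1)** *The functor $\omega_\chi$ is symmetric monoidal for $*$. Also, $H^*((A*_*B)_\chi)\simeq H^*(A_\chi)\otimes H^*(B_\chi)$.*

These are the Künneth formulas, since $\sigma^*\mathcal L_\chi=\mathcal L_\chi\boxtimes\mathcal L_\chi$.

**(F2)** *The space $\omega_\chi(B^\vee)$ is dual to $H^*(B_\chi)$.*

This is Poincaré duality, since $(B^\vee)_\chi=\iota^*\mathrm D(B_\chi)$.

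**(F3)** *There is an adjunction $\operatorname{Hom}(A*B,C)=\operatorname{Hom}(A,B^\vee*_*C)$.*

Indeed, the left side is $\operatorname{Hom}(A,p_{1*}\mathcal Hom(p_2^*B,\sigma^!C))$. In the coordinates $(-x_2,\,x_1+x_2)$ on $G\times G$, the projection $p_1$ becomes $\sigma$, and the internal Hom becomes $B^\vee\boxtimes C$.

**(F4)** *A morphism $A*B\to\delta$ in $\mathcal D$ induces a pairing $\omega_\chi(A)\otimes\omega_\chi(B)\to\overline{\mathbb Q}_\ell$. The kernel of $H^*_c(B_\chi)\to H^*(B_\chi)$ pairs to zero with all of $\omega_\chi(A)$.*

Indeed, the morphism factors through the restriction of $A*B$ to the point $0$. By proper base change, the pairing factors through the restriction of external products to $\sigma^{-1}(0)=\{(-x,x)\}$. This restriction is the cup product
$$H^*_c(\iota^*(A_\chi))\otimes H^*_c(B_\chi)\to H^*_c(\iota^*(A_\chi)\otimes B_\chi).$$
The cup product depends on its second argument only through its image in $H^*(B_\chi)$.

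### 4.2. The quotient category

Let $P$ be perverse. By Theorem A(1), generically $H^i_?(P_\chi)=0$ for $i\ne0$. For such $\chi$, (II) gives $h^0_c(P_\chi)=h^0(P_\chi)$. So for each $A\in\mathcal D$, the perverse spectral sequence shows that generically
$$H^i_?(A_\chi)\simeq H^0_?\big(({}^pH^iA)_\chi\big)\quad\text{and}\quad h^i_c(A_\chi)=h^i(A_\chi)\qquad\text{for all }i.\tag{1}$$
Moreover, any short exact sequence of perverse sheaves generically stays exact under $\omega_\chi$.

Call $A$ **negligible** if generically $\omega_\chi(A)=0$. The negligible perverse sheaves form a Serre subcategory. By (1), $A$ is negligible if and only if all the ${}^pH^iA$ are.

Let $\overline{\mathcal D}$ be the quotient of $\mathcal D$ by the negligible objects. By (V), it has a t-structure whose heart $\overline{\mathcal P}$ is the category of perverse sheaves modulo the negligible ones. The simple objects of $\overline{\mathcal P}$ are the non-negligible simple perverse sheaves. In particular, $\delta$ is simple and $\operatorname{End}(\delta)=\overline{\mathbb Q}_\ell$.

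By (F1) and (1), the negligible objects form an ideal for both $*$ and $*_*$. So both products descend to $\overline{\mathcal D}$. The unit and counit of (F3) descend with them, so **(F3) holds in $\overline{\mathcal D}$**.

By (1), the heart consists of the objects $A$ for which $\omega_\chi(A)$ is generically concentrated in degree $0$. It is therefore stable under $*$. Thus $(\overline{\mathcal P},*)$ is an abelian symmetric tensor category, and $*$ is exact in each variable.

A morphism $f$ of $\overline{\mathcal P}$ is a fraction whose denominator has negligible cone. It therefore induces a Frobenius-equivariant map $\omega_\chi(f)$ generically, and two representatives of $f$ induce the same map generically. For any given objects and morphisms, $\omega_\chi$ generically respects composition, tensor products, kernels and images. Considering the image of $f-g$, we get:

> **(T)** Two parallel morphisms $f,g$ of $\overline{\mathcal P}$ are equal if and only if generically $\omega_\chi(f)=\omega_\chi(g)$.

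Let $\Lambda^jP\in\overline{\mathcal P}$ be the image of the antisymmetrizing projector on $P^{*j}$. Generically, $\omega_\chi(\Lambda^jP)=\Lambda^j\omega_\chi(P)$.

### 4.3. Rigidity

The next proposition completes the proof of Theorem A.

**Proposition 4.1.** *Let $P$ be a perverse sheaf on $G$.*

(a) *There is an integer $r$ such that generically $\dim\omega_\chi(P)=r$.*

(b) *The object $P$ has a dual in $\overline{\mathcal P}$.*

(c) *This dual is $P^\vee$, and generically $H^0_c(P_\chi)\to H^0(P_\chi)$ is an isomorphism.*

*Proof.* Let $\varepsilon_P\colon P^\vee*P\to\delta$ be the morphism of $\mathcal D$ that corresponds to $\mathrm{id}_{P^\vee}$ under (F3).

(a) Suppose that $P$ is not negligible. By (F2) and (1), neither is $P^\vee$. Since (F3) holds in $\overline{\mathcal D}$, the morphism $\varepsilon_P$ is nonzero in $\overline{\mathcal P}$. As $\delta$ is simple, $\varepsilon_P$ is an epimorphism. Hence
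$$\omega_\chi(\varepsilon_P)\colon\ \omega_\chi(P^\vee)\otimes\omega_\chi(P)\to\overline{\mathbb Q}_\ell\quad\text{is generically surjective.}\tag{2}$$
So for every perverse sheaf, $\omega_\chi$ is either generically zero or generically nonzero.

Apply this to $\Lambda^jP$. For each $j$, either generically $\dim\omega_\chi(P)<j$, or generically $\dim\omega_\chi(P)\ge j$. Theorem A(1) with $i=0$ excludes the second alternative for large $j$. Take for $r$ the largest $j$ for which it holds.

(b) We may assume $r\ge1$. Put $T=\Lambda^rP$. Generically, $\omega_\chi(T)$ and $\omega_\chi(T^\vee)$ are lines. By (2), $\varepsilon_T\colon T^\vee*T\to\delta$ is an isomorphism in $\overline{\mathcal P}$.

Put $P^\dagger=T^\vee*\Lambda^{r-1}P$. The projection $\Lambda^{r-1}P*P\to T$ and the inclusion $T\to P*\Lambda^{r-1}P$, combined with $\varepsilon_T$, give morphisms
$$\mathrm{ev}\colon P^\dagger*P\to\delta,\qquad \mathrm{coev}\colon\delta\to P*P^\dagger .$$
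Rescale $\mathrm{coev}$ by the factor $(-1)^{r-1}r$.

For an $r$-dimensional vector space $V$, the same construction gives the usual evaluation and coevaluation for $V^*\simeq(\Lambda^rV)^{-1}\otimes\Lambda^{r-1}V$. So the two identities that define a dual hold generically after applying $\omega_\chi$. By (T), they hold in $\overline{\mathcal P}$.

(c) Again we may assume $r\ge1$. By (F3) in $\overline{\mathcal D}$, we have $\mathrm{ev}=\varepsilon_P\circ(g*\mathrm{id}_P)$ for some $g\colon P^\dagger\to P^\vee$.

Generically, $\omega_\chi(\mathrm{ev})$ is a perfect pairing, and $\omega_\chi(P^\dagger)$, $\omega_\chi(P^\vee)$ and $\omega_\chi(P)$ all have dimension $r$. Hence, generically, $\omega_\chi(g)$ is bijective and $\omega_\chi(\varepsilon_P)$ is perfect. In particular, $g$ is an isomorphism.

Since $\varepsilon_P$ is a morphism of $\mathcal D$, (F4) applies to it. So the forget-supports map of $P_\chi$ is generically injective. By (1), it is generically bijective. ∎

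## 5. Proof of Theorem B

### 5.1. The group

Let $\langle M\rangle\subset\overline{\mathcal P}$ be the full subcategory of subquotients of finite direct sums of the objects $M^{*a}*(M^\vee)^{*b}$, for $a,b\ge0$. By Proposition 4.1, it is rigid and each of its objects has a vanishing exterior power. By (VII), $\langle M\rangle\simeq\operatorname{Rep}(\mathbf G)$ for a linear algebraic group $\mathbf G$. This is the arithmetic tannakian group of [FFK], which is defined by the same quotient category and product.

The object $M$ corresponds to a faithful representation. Its dimension is $r$, because $\Lambda^rM\neq0=\Lambda^{r+1}M$. This representation is semisimple, so $\mathbf G$ is reductive.

For each representation $\rho$, choose a perverse sheaf $\rho(M)$ representing the corresponding object. By the trace formula, generically
$$S(\rho(M),\chi)=\operatorname{Tr}\big(\mathrm{Frob}_{k_n}\mid\omega_\chi(\rho(M))\big).$$
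So the generic values of this function do not depend on the choice. They are additive and multiplicative in $\rho$.

### 5.2. The conjugacy classes

Let $R$ be the ring of regular class functions on $\mathbf G$. The irreducible characters form a basis of $R$. By §5.1, the rule $\operatorname{Tr}\rho\mapsto S(\rho(M),\cdot)$ defines a $\mathbb C$-algebra homomorphism from $R$ to the ring of functions of $\chi$ modulo generic equality.

By Hilbert's theorem, $R$ is generated by finitely many characters $\operatorname{Tr}\rho_1,\dots,\operatorname{Tr}\rho_m$, subject to finitely many relations. Generically, the numbers $S(\rho_j(M),\chi)$ satisfy these relations, and so define a point of $\operatorname{Spec}R$.

The quotient map $\mathbf G\to\operatorname{Spec}R$ is surjective, and an element has the same image as its semisimple part. So this point is the image of a semisimple element $g_\chi\in\mathbf G(\mathbb C)$. Every $\operatorname{Tr}\rho$ is a polynomial in the $\operatorname{Tr}\rho_j$. Hence, for each $\rho$, generically
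$$\operatorname{Tr}\rho(g_\chi)=S(\rho(M),\chi).$$

Apply this to the exterior powers of the standard representation. Generically, $g_\chi$ has the same eigenvalues as Frobenius on $H^0_c(M_\chi)\simeq H^0(M_\chi)$. By (VI), the first space has weights $\le0$ and the second has weights $\ge0$. So these eigenvalues have modulus $1$.

It follows that $g_\chi$ generates a relatively compact subgroup, and is therefore conjugate to an element of $K$. Let $\theta_\chi$ be the conjugacy class in $K$ of that element. For the remaining $\chi$, choose $\theta_\chi$ arbitrarily.

Every representation of $K$ extends to $\mathbf G$, so the $\operatorname{Tr}\rho_j$ separate the conjugacy classes of $K$. This gives the uniqueness and proves B(1).

### 5.3. The Weyl sums

Let $\rho$ be a nontrivial irreducible representation. By the Peter–Weyl theorem, B(2) follows if we show that the Cesàro means of
$$w_n=\frac1{|G(k_n)|}\sum_{\chi\in\widehat G(k_n)}\operatorname{Tr}\rho(\theta_\chi)$$
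tend to $0$.

We may take for $P=\rho(M)$ a Jordan–Hölder factor of some ${}^pH^0(M^{*a}*(M^\vee)^{*b})$. By (VI), $P$ has weights $\le0$. So the sheaf $\mathcal H^{-i}(P)$ has punctual weights $\le-i$. Its stalks have bounded dimension, and its support has dimension $\le i$. With Plancherel's formula, this gives
$$\frac1{|G(k_n)|}\sum_\chi|S(P,\chi)|^2=\sum_{x\in G(k_n)}|t_P(x;k_n)|^2\ll\sum_{i=0}^dq^{ni}q^{-ni}\ll1.$$

The characters for which $\operatorname{Tr}\rho(\theta_\chi)\ne S(P,\chi)$ form a proportion $O(q^{-n})$ of $\widehat G(k_n)$. Their contribution to $w_n$ is $O(q^{-n})$. By the Cauchy–Schwarz inequality, their contribution to the mean of $S(P,\chi)$ is $O(q^{-n/2})$. By orthogonality of characters, that mean equals $t_P(0;k_n)$. Hence
$$w_n=t_P(0;k_n)+O(q^{-n/2}).$$

There are two cases.

- If $\mathcal H^0(P)_0=0$, then the weight bound gives $t_P(0;k_n)=O(q^{-n/2})$.
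- Otherwise, $P$ has a nonzero map to the skyscraper sheaf at $0$ with stalk $\mathcal H^0(P)_0$. Since $P$ is simple, it is then a skyscraper sheaf of rank one at $0$. So $t_P(0;k_n)=\alpha^n$ with $|\alpha|\le1$. We have $\alpha\ne1$, because $\rho$ is nontrivial.

In both cases the Cesàro means of $w_n$ tend to $0$. This proves B(2).

### 5.4. The sums

Generically $S(M,\chi)=\operatorname{Tr}\theta_\chi$, and the test functions are bounded. So B(3) follows from B(2).

Let $A$ and $M$ be as in B(4). Since ${}^pH^iA=0$ for $i>0$, (VI) shows that $t_A-t_M$ is a finite signed sum of trace functions of perverse sheaves $P$ of weights $\le-1$. For each such $P$, Theorem A(2) and (VI) give $S(P,\chi)=O(q^{-n/2})$ generically. Therefore, generically,
$$S(A,\chi)=\operatorname{Tr}\theta_\chi+O(q^{-n/2}).$$
These values lie in a fixed compact set, on which any test function is uniformly continuous. So B(4) also follows from B(2). ∎

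**Remark.** In the second case of §5.3, $P$ is geometrically isomorphic to $\delta$. If the geometric and arithmetic tannakian groups coincide, this cannot happen for nontrivial $\rho$. Then $w_n=O(q^{-n/2})$, and equidistribution holds without the average over $n$, as in [FFK, Theorem 4.15].
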